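\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Playable Exchange Mechanisms:\\ Convexity, Equilibrium and Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Every connected directed graph on a set of commodities defines an exchange
mechanism, in which quantities are offered along the edges and consistent
prices clear all markets. The star gives the trading posts of Shapley and
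Shubik, and the complete graph gives Shapley's windows. Call a mechanism
\emph{playable} if, once its markets are open, its game has a pure Nash
equilibrium in every convex economy. We determine all the playable graphs.

We first show that a mechanism is playable if and only if its traders always
have convex opportunity sets. We then take up the question of convexity,
raised by Dubey and Sahi in 2003, and characterize the graphs for which it
holds. It fails for almost all graphs, and already for two goods and two
monies.

When all markets run both ways, a mechanism is playable exactly when it has no
rival media of exchange. If in addition every exchange takes at most two
steps, then either all markets are present or a single commodity mediates all
indirect trade. Thus the existence of equilibrium forces a unique money.

\textbf{JEL Classification}: C62, C72, D47, D51, E42.

\textbf{Keywords:} exchange mechanism, strategic market game, convexity, Nash
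equilibrium, money.

\section{Introduction}

An exchange mechanism is meant to be used by people who pursue their own ends,
and the first thing to ask of it is that their plans can be in equilibrium.
This paper finds out which graphical mechanisms pass that test. Very few do,
and the test is severe enough to produce money.

Dubey, Sahi and Shubik \cite{DSS} derive the graphical mechanisms, or
\emph{$G$-mechanisms}, from axioms and a criterion of simplicity. Here $G$ is
a connected directed graph on the commodities, and an edge $ij$ is a market in
which $i$ can be offered for $j$. To single out money they then count the
steps needed for an exchange and the data needed to compute a price.
Endowments and preferences play no part, and they suggest bringing such
considerations into the framework. We do so, and discard the complexity of
prices altogether.

Our first result (Theorem \ref{th:play}) is that a $G$-mechanism has
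equilibria in all economies if and only if the set of bundles open to a
trader, given the offers of the others and allowing free disposal, is always
convex. Sufficiency is the familiar fixed point argument. The new part is
necessity: from any failure of convexity we build an economy with concave
utilities and no equilibrium.

Our second result (Theorem \ref{th:graphs}) determines the convex mechanisms
among all directed graphs. Nonconvexity comes from rivalry between media of
exchange. A trader who can pay in either of two commodities can also move
their relative price, and he may do better by backing one of them than by
dividing his trade. Rivalry is harmless in just one configuration of one-way
markets, which we call a funnel.

The consequences for money are drawn in Section \ref{sec:money}. With two-way
markets, equilibrium is assured exactly when each indirect exchange has to
pass through a unique chain of intermediaries. If exchange takes at most two
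steps, the intermediary is the same commodity for all such exchanges. Even with one-way
markets, every playable mechanism other than the complete one has an
indispensable medium of exchange, and only the cycle and the complete
mechanism treat all commodities alike. The star, the cycle and the complete
graph, which \cite{DSS,DSS2} select by complexity, thus reappear for strategic
reasons.

\subsection{Related Literature}

The existence of equilibrium has been studied one mechanism at a time. The
star is treated by Shapley and Shubik \cite{SS} and by Dubey and Shubik
\cite{DSh}. The complete graph is treated by Sahi and Yao \cite{SY}; see
\cite{CG} for a continuum of traders. The model of \cite{ASSY} has a separate
post for each pair of goods. Its prices need not be consistent, so it is not a
$G$-mechanism.

Dubey and Sahi \cite{DS} introduced the whole family of $G$-mechanisms, and
left open a problem about their convexity because of its bearing on the
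associated games. We take convexity in the sense in which existence proofs use
it (Definition \ref{def:convex}), and settle the problem in that form for
every graph. The variant in which offers may be netted against returns has a
different and much easier answer (Remark \ref{rem:net}). We know of no earlier
counterexample or classification.

Roberts and Sonnenschein \cite{RS} showed that imperfect competition may have
no equilibrium even when preferences are well behaved. Like them, we exploit
the freedom to design the competitive part of the economy. Our other tools are
geometric means of prices, as in \cite{SY}; Gale's theorem on flows
\cite{Gale}; an argument of Arrow, Barankin and Blackwell \cite{ABB}; the
mountain pass principle \cite{AR}; and Hamidoune's method of atoms \cite{Ham}.

Other accounts of money that start from utility maximization rest on search
frictions or transaction costs (see, \emph{e.g.}, \cite{KW,Starr}), and ask
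which goods circulate in equilibrium. There are no such costs here, and we ask
which systems of markets guarantee that there is an equilibrium.

\section{Exchange Mechanisms and Their Games}

\subsection{G-mechanisms}

Let $V=\{1,\ldots,m\}$, $m\geq2$, be the set of commodities. A \emph{graph}
$G$ is a directed graph on $V$, without loops or multiple edges, which is
\emph{connected}: every vertex can be reached from every other. The edge $ij$
has tail $i$ and head $j$. A path has distinct vertices, while a walk need
not. We write $x\gg y$ if $x_i>y_i$ for all $i$, and $\one_A$ for the
indicator of $A\subset V$, with $\one=\one_V$ and $\one_i=\one_{\{i\}}$.

An \emph{offer} is a nonnegative matrix $a=(a_{ij})$ that vanishes off the
edges of $G$. Let $\Of$ be the set of offers, and $\Of_+$ the set of those
that are positive on every edge. Put $a(i,A)=\sum_{j\in A}a_{ij}$ and
$\bar a_i=a(i,V)$. At an aggregate offer $b\in\Of_+$, the mechanism $M_G$ sets
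prices $p=p(b)\gg0$ by
\begin{equation}
\sum\nolimits_i p_ib_{ij}=p_j\bar b_j\quad\text{for all }j.\label{eq:price}
\end{equation}
The solution is unique up to scale. One may take $p_k$ to be the sum, over the
spanning trees directed towards $k$, of the product of the $b_{ij}$ along the
tree \cite{Sahi}. Hence prices are continuous in $b$, even on the larger set
of offers whose support is a connected graph on $V$. The tree formula also
gives the following.

\begin{itemize}
\item[(L)] For $h\neq k$, the ratio $p_h/p_k$ is a linear form in row $k$ of
$b$, with nonnegative coefficients that depend only on the other rows.
\end{itemize}

A trader with endowment $\omega\in\R_+^m$ may make any offer $a$ with
$\bar a\leq\omega$. If the others together offer $c$, he ends with the bundle
$x(a,c)$ given by
\[
x_j(a,c)=\omega_j-\bar a_j+\sum\nolimits_i a_{ij}\,p_i/p_j,\qquad p=p(a+c).
\]
By (\ref{eq:price}) this is $\omega+z(p)$, where the net trade $z(p)$ is
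\begin{equation}
z_j(p)=\bar c_j-\sum\nolimits_i c_{ij}\,p_i/p_j.\label{eq:z}
\end{equation}
For $c\in\Of_+$ his \emph{opportunity set} is
$X(\omega,c)=\{x(a,c):\bar a\leq\omega\}$. It is compact, and it varies
continuously with $(\omega,c)$ in the Hausdorff metric.

\begin{definition}\label{def:convex}
$M_G$ is \emph{convex} if $X^-(\omega,c)=X(\omega,c)-\R_+^m$ is a convex set
for all $\omega\in\R_+^m$ and $c\in\Of_+$.
\end{definition}

\subsection{Market Games}

An \emph{economy} is a finite set of traders, each with an endowment in
$\R_+^m$ and a utility $U:\R_+^m\rightarrow\R$. Utilities are continuous,
quasiconcave and \emph{monotone}, meaning that $x\gg y$ implies $U(x)>U(y)$.
Following \cite{DSh}, we let an outside agency place a fixed offer
$c^0\in\Of$. An \emph{equilibrium} is a profile of feasible offers such that
the aggregate, including $c^0$, lies in $\Of_+$, and no trader gains by a
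feasible deviation that keeps it there.

\begin{definition}
$M_G$ is \emph{playable} if every economy has an equilibrium for every
$c^0\in\Of_+$.
\end{definition}

\subsection{Comments on the Definitions}

The outside offer may be as small as we please. Its role is to keep the
markets open. Without some such requirement the question would be empty, since
under the usual conventions it is an equilibrium for nobody to offer anything.
One can dispense with the agency if each edge $ij$ has a captive customer, who
owns only $i$ and wants only $j$. By (L) it is always optimal for him to put
his whole endowment on $ij$, so these customers act as $c^0$.

Our negative results do not depend on the agency. They hold for all small
$c^0$, including $c^0=0$. They do depend on strategies being pure and on some
trader being large enough to affect prices. They also depend on the rule
$\bar a\leq\omega$, under which a trader can offer only what he has.

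\section{Convexity and Equilibrium}

\begin{theorem}\label{th:play}
A $G$-mechanism is playable if and only if it is convex. If it is not convex,
there are an economy with concave utilities and an $\epsilon>0$ such that no
equilibrium exists for any $c^0\in\Of$ with $|c^0|\leq\epsilon$.
\end{theorem}

For fixed $c^0\in\Of_+$ the game is compact and continuous. The absence of
equilibrium therefore survives all small perturbations of the endowments and
utilities.

\subsection{An Example: Bimetallism}

Let $1$ and $3$ be gold and silver, and let $2$ and $4$ be goods. Each good
trades both ways against each metal. A market between the metals may be
present or absent. Suppose that the others offer one unit on each of
$12,23,34,41$, so that $z_j=1-p_{j-1}/p_j$ with indices modulo $4$. Let
$\omega=(1/36,8,0,0)$.

The trader puts all his gold on $14$. If he also puts $2$ units on $23$,
prices are $(3,1,3,37/12)$. If instead he puts $8$ units on $21$, they are
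$(9,1,1,5/4)$. The resulting values of $(z_2,z_3,z_4)$ are
\[
(-2,\tfrac23,\tfrac1{37})\quad\text{and}\quad(-8,0,\tfrac15),
\quad\text{with average}\quad(-5,\tfrac13,\tfrac{21}{185}).
\]
Any feasible offer that yields $z_2\geq-5$ and $z_3\geq1/3$ has
$p_1/p_3=(1-z_2)(1-z_3)\leq4$. By (\ref{eq:price}) we then have
$p_4\leq p_3+p_1/36\leq10p_3/9$, so that $z_4\leq1/10<21/185$. Thus the
average is out of reach. By continuity, convexity still fails when the others
put small positive offers on the remaining edges. So bimetallism is not
playable.

\section{The Playable Graphs}

Let $S$ be a nonempty proper subset of $V$. Its \emph{boundary}
$C=\partial S$ is the nonempty set of vertices outside $S$ that have an edge
into $S$. With $R=V\setminus(S\cup C)$, we call $(R,C,S)$, or simply $S$, a
\emph{cut}. Thus $C$ consists of the outside commodities that buy something in
$S$, and a commodity in $R$ must first be turned into one of them. Let $E_S$
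be the set of edges with head in $S$, and $E_R$ the set of edges with tail in
$R$. These two sets are disjoint.

\begin{definition}
A cut is \emph{prime} if, when directions are ignored, $E_S$ connects
$S\cup C$ and $E_R$ connects $R\cup C$. It is \emph{narrow} if $|C|=1$. A
prime cut with $|C|\geq2$ is a \emph{funnel} if
\begin{enumerate}
\item[\rm(F1)] all edges from $C$ to $S$ have the same head $t$, called the
\emph{tip};
\item[\rm(F2)] every path from one vertex of $C$ to another passes through
$t$, except that paths of one edge are allowed when $|C|=2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:graphs}
$M_G$ is convex, or equivalently playable, if and only if every prime cut of
$G$ is narrow or is a funnel.
\end{theorem}

In the star, the cycle and the complete graph all prime cuts are narrow (see
Theorem \ref{th:rivals}). The graph with edges $ts,su,sv,ut,vt$ is playable
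and has the funnel $(\{s\},\{u,v\},\{t\})$. In the bimetallic graph the prime
cut $(\{2\},\{1,3\},\{4\})$ violates (F2), because of the path $123$.

The obstruction cannot be removed by giving traders a richer language. Let
$\mathfrak M$ be the class of all connected mechanisms that satisfy the five
axioms of \cite{DSS}. Each $M\in\mathfrak M$ has an \emph{embedded graph},
whose edges are the pairs $ij$, $i\neq j$, for which some message converts $i$
into $j$ alone. Convexity of $M$ is defined just as in Definition
\ref{def:convex}.

\begin{corollary}\label{cor:abstract}
If $M\in\mathfrak M$ is convex, then every prime cut of its embedded graph is
narrow or is a funnel.
\end{corollary}

\section{The Emergence of Money}\label{sec:money}

Two distinct commodities $u,v$ are \emph{rivals} if there are a set
$W\subset V\setminus\{u,v\}$ and distinct $s,t\in W$ such that $W$ contains no
path from $s$ to $t$, while each of $W\cup\{u\}$ and $W\cup\{v\}$ contains
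one. A trader who deals in $W$ then needs one more medium of exchange, and
either will do.

A \emph{route} is a path without shortcuts: no edge leads from one of its
vertices to a later one, other than the next. A graph is \emph{bilateral} if
$ij\in G$ implies $ji\in G$. A bilateral graph is a \emph{block graph} if its
maximal $2$-connected subgraphs are complete. Equivalently, it is built from
complete graphs by attaching each new one at a single vertex.

\begin{theorem}\label{th:rivals}
For any graph $G$ the following are equivalent, and they imply that $M_G$ is
playable.
\begin{enumerate}
\item There are no rivals.
\item There is exactly one route from each commodity to each other.
\item Every prime cut is narrow.
\end{enumerate}
If $G$ is bilateral, they hold if and only if $M_G$ is playable, and if and
only if $G$ is a block graph.
\end{theorem}

A playable bilateral mechanism is therefore a tree of Shapley window
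mechanisms, linked by the commodities that they share. Now let $\tau(G)$ be
the diameter of $G$, the largest number of steps needed to turn one commodity
into another. Only the complete graph has $\tau=1$, whereas almost all graphs
have $\tau=2$.

\begin{theorem}\label{th:money}
Let $G$ be bilateral with $\tau(G)=2$. Then $M_G$ is playable if and only if
one commodity, the \emph{money}, has a market with every other, and the rest
fall into groups with all markets inside each group and none between groups.
The money is unique, and it lies on every path between two commodities that
have no market of their own. Among these mechanisms, the star is the only one
in which no two-way market can be closed without raising $\tau$.
\end{theorem}

For arbitrary directed graphs, call a commodity \emph{indispensable} if it
lies on every path from $i$ to $j$, for some two other commodities $i,j$. Say
that $G$ \emph{treats all commodities alike} if its automorphism group is
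transitive on $V$.

\begin{theorem}\label{th:symmetry}
Every playable mechanism other than the complete one has an indispensable
commodity. The directed cycle and the complete graph are the only playable
graphs that treat all commodities alike.
\end{theorem}

In almost all graphs, any two vertices are joined by several paths of length
two. So the proportion of playable graphs tends to $0$ as $m\rightarrow\infty$.

\section{Proof of Theorem \ref{th:play}}

\subsection{Prices as the Trader's Choice}

Fix $\omega$ and $c\in\Of_+$, and write $X=X(\omega,c)$. Let $P$ be the cone
of price vectors $p(a+c)$ with $\bar a\leq\omega$, and let $P_1$ be its
compact section $\{p\in P:\sum p_i=1\}$. Thus $X=\omega+z(P)$. Any given
$p\in P$ can be made equal to $\one$ by a change of units, which multiplies
$\omega_i$ and row $i$ of every offer by $p_i$.

For $0<\theta<1$, the inequality of the means applied to (\ref{eq:z}) gives
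\begin{equation}
z(p^\theta p'^{\,1-\theta})\geq\theta z(p)+(1-\theta)z(p'),\label{eq:gm}
\end{equation}
where powers and products are componentwise. Some component of (\ref{eq:gm})
is strict unless $p$ and $p'$ are proportional.

\begin{lemma}\label{lem:rigid}
Fix $p\gg0$.
\begin{enumerate}
\item If $z(p')\geq z(p)-\epsilon\one$ with $\epsilon\geq0$ small, then a
multiple of $p'$ is $p+O(\epsilon)$. In particular, $z(p')\geq z(p)$ only if
$p'$ is proportional to $p$.
\item The open segment between two distinct points of $X$ does not meet $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p=\one$ and $\min_ip_i'=1$. The hypothesis says that
\[
\sum\nolimits_ic_{ij}(p_i'-1)\leq(p_j'-1)\sum\nolimits_ic_{ij}+\epsilon p_j'
\quad\text{for all }j.
\]
The terms on the left are nonnegative. So if $p_j'=1+O(\epsilon)$, the same
holds at the tail of each edge $ij$. Since $G$ is connected, (1) follows. If
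the right side of (\ref{eq:gm}) were $z(p'')$, then (1) would force equality
in (\ref{eq:gm}). This proves (2).
\end{proof}

\begin{lemma}\label{lem:abb}
If for every $\ell\gg0$ the function $\ell\cdot x$ has a unique maximizer on
$X$, then $X^-$ is convex.
\end{lemma}

\begin{proof}
Let $y$ lie in the convex hull of $X$, and let $x^n$ minimize
$\sum_ie^{-n(x_i-y_i)}$ on this hull. By the first-order condition, $x^n$
maximizes some $\ell\cdot x$ with $\ell\gg0$ on the hull, so $x^n\in X$. The
minimum is at most $m$, so $x_i^n\geq y_i-(\log m)/n$ for all $i$. A limit
point of the $x^n$ lies in $X$ and is at least $y$.
\end{proof}

\subsection{Convex Mechanisms are Playable}

Let $M_G$ be convex and $c^0\in\Of_+$. Suppose first that every utility is
strictly increasing in each variable. If a trader had two optimal bundles,
their midpoint would be dominated by a point of $X$. By quasiconcavity and
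optimality that point would be the midpoint itself, contrary to Lemma
\ref{lem:rigid}. So the optimal bundle is unique, and so is its price ray $p$.
The best replies are the feasible offers $a$ such that $a+c$ satisfies
(\ref{eq:price}) at this $p$, and they form a convex set. Payoffs are
continuous, so Kakutani's theorem gives an equilibrium.

In general, replace $U(x)$ by $U(x+\epsilon(\sum_ix_i)\one)$, which is
quasiconcave and strictly increasing in each variable. A limit point of the
resulting equilibria, as $\epsilon\rightarrow0$, is an equilibrium.

\subsection{An Economy without Equilibrium}

Suppose that $X^-(\omega,c)$ is not convex. By Lemma \ref{lem:abb}, some
$\ell\gg0$ has distinct maximizers $x=x(a,c)$ and $x'=x(a',c)$, with prices
$p$ and $p'$. Our economy will have one large trader, who always chooses a
bundle close to $x$ or $x'$, and many small ones. Whichever he chooses, their
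response will make him prefer the other.

\medskip\noindent\emph{Step 1: a perturbation that favors $x'$.}
Scale $p'$ so that $p'\leq p$, with equality exactly on a nonempty proper
subset $A$. By (\ref{eq:price}), the values offered into and out of $A$ are
equal. If $a$ and $a'$ agreed on all edges into and out of $A$, then passing
from $(a,p)$ to $(a',p')$ would preserve the outflow and reduce the inflow.
So they differ on one of these edges. Interchanging $x$ and $x'$ if necessary,
we obtain an edge $ij$ with
\[
a_{ij}'>0\quad\text{and}\quad p_i/p_j\neq p_i'/p_j'.
\]
Let $\Delta$ agree with $a'+c$ in row $i$ and vanish elsewhere. Adding
$\lambda\Delta$ to $a'+c$ divides $p_i'$ by $1+\lambda$ and leaves the other
prices alone. Hence
\[
\ell\cdot x(a',c+\lambda\Delta)=K_1/(1+\lambda)+K_2\lambda+K_3,\qquad K_1>0.
\]
This is strictly convex in $\lambda$. So there are $\lambda_n\rightarrow0$
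such that $c^n=c+\lambda_n\Delta\in\Of_+$ and $x^n=x(a',c^n)$ satisfy
$\delta_n:=\ell\cdot(x^n-x)>0$. Note that $x^n\rightarrow x'$.

\medskip\noindent\emph{Step 2: the large trader.}
Choose a coordinate $d$ with $x_d'>x_d$. We may assume $x_d^n>x_d$ for all
$n$. Let $\theta=\frac12\min_k\ell_k$. The large trader has endowment $\omega$
and the concave, monotone utility
\[
U^n(\xi)=\min\Big\{\ell\cdot(\xi-x)-\theta\,\mathrm{dist}(\xi,[x,x^n]),\ \
\delta_n\frac{\xi_d-x_d}{x_d^n-x_d}\Big\},
\]
where $n$ will be fixed later. We have $U^n(x)=0$ and $U^n(x^n)=\delta_n$, and
the following hold.
\begin{enumerate}
\item[(a)] The only maximizer of $U^n$ on $X(\omega,c)$ is $x$.
\item[(b)] Every maximizer $\xi$ of $U^n$ on $X(\omega,c^n)$ has
$\xi_d\geq x_d^n$.
\item[(c)] If $\tilde c\rightarrow c$ and $n\rightarrow\infty$, the maximizers
of $U^n$ on $X(\omega,\tilde c)$ approach $\{x,x'\}$.
\end{enumerate}
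For (a), note that $\ell\cdot(\xi-x)\leq0$ on $X(\omega,c)$, and that $x$ is
the only point of $[x,x^n]$ with this property. For (b), use
$U^n(\xi)\geq\delta_n$. For (c), the offer $a$ secures utility tending to $0$.
So a limit $\xi$ of maximizers lies in $X(\omega,c)$ and satisfies
$\ell\cdot(\xi-x)\geq\theta\,\mathrm{dist}(\xi,[x,x'])$. Thus $\xi\in[x,x']$,
and Lemma \ref{lem:rigid}(2) applies.

\medskip\noindent\emph{Step 3: the small traders.}
Let $J_k$ consist of $k$ and the heads of the edges $kh$. Define $y^*$ and
$y^{**}$ in $\R_{++}^{J_i}$ by
\[
y_i^*=y_i^{**}=1,\qquad y_h^*=c_{ih}\,p_i/p_h,\qquad
y_h^{**}=c_{ih}\,p_i'/p_h'\quad(h\neq i).
\]
They differ in coordinate $j$. Fix a smooth function $\phi$ with compact
support in $\R_{++}^{J_i}$, equal to $\sum_h\Delta_{ih}\log(y_h/y_i)$ on a
neighborhood $Y^*$ of $y^*$ and to $0$ on a neighborhood $Y^{**}$ of $y^{**}$.
Put
\[
\psi_k(y)=\log y_k+\sum\nolimits_{h:\,kh\in G}c_{kh}\log y_h,
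\]
with the extra term $\lambda_n\phi(y)$ when $k=i$.

For each $k$ there are $N$ traders of \emph{type} $k$. Each owns
$(1+\bar c_k)/N$ units of $k$ and nothing else. His utility for the bundle
$y/N$ is $\exp(\psi_k(y)/(2+\bar c_k))$, taken to be $0$ if a coordinate in
$J_k$ vanishes. Without the extra term this is a Cobb--Douglas function, with
positive gradient and negative definite Hessian on $\R_{++}^{J_k}$. Since
$\phi$ has compact support, it stays concave and monotone when $n$ is large.

Consider an equilibrium with aggregate offer $b$, and a trader of type $k$ who
offers $s_l/N$ on each edge $kl$ and ends with $y/N$. He can secure positive
utility, so $y_k$ and all the $s_l$ are positive. Let
$\varepsilon_h=y_h\,\partial\psi_k/\partial y_h$ for $h\in J_k$, and let
$\sigma_l=s_l/(Nb_{kl})$ be his share of the market $kl$. His first-order
condition with respect to $\log s_l$ is
\[
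\varepsilon_l-\varepsilon_k\frac{s_l}{y_k}
=\sigma_l\sum_{h\in J_k\setminus\{k\}}\varepsilon_h
\frac{\partial\log(p_h(b)/p_k(b))}{\partial\log b_{kl}}.
\]
By (L) the derivatives on the right lie in $[0,1]$. Moreover
$\varepsilon_k=1+O(\lambda_n)$ and $\varepsilon_l=c_{kl}+O(\lambda_n)$,
uniformly in $y$. Call the trader \emph{typical} if all his shares are at most
$N^{-1/2}$. Since $y_k+\sum_ls_l=1+\bar c_k$, a typical trader has
\begin{equation}
s_l=(1+\bar c_k)\frac{\varepsilon_l}{\sum_{h\in J_k}\varepsilon_h}
+O(N^{-1/2}).\label{eq:typical}
\end{equation}
At most $m\sqrt N$ traders of each type are not typical, and together they
offer $O(N^{-1/2})$. The main term of (\ref{eq:typical}) is always
$c_{kl}+O(\lambda_n)$. It is exactly $c_{kl}$ if $k\neq i$. For $k=i$, it is
exactly $c_{il}^n$ if $y\in Y^*$, and exactly $c_{il}$ if $y\in Y^{**}$. In
particular the offer $\tilde c$ that faces the large trader satisfies
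\begin{equation}
\tilde c=c+O(|\lambda_n|+N^{-1/2}+|c^0|).\label{eq:near}
\end{equation}
The implied constants do not depend on $n$, $N$, $c^0$ or the equilibrium.

\medskip\noindent\emph{Step 4: the contradiction.}
A bundle in $X(\omega,c)$ determines its price ray. So, by compactness, there
is a positive $\rho<(x_d'-x_d)/2$ with the following property. Suppose that
$|\tilde c-c|\leq\rho$ and that the large trader's bundle is within $\rho$ of
$x$. Then every trader of type $i$ whose $s$ is within $\rho$ of row $i$ of
$c$ has $y\in Y^*$. The same holds with $x'$ and $Y^{**}$ in place of $x$ and
$Y^*$.

By (c), (\ref{eq:typical}) and (\ref{eq:near}), we can fix $n$ so large that
$|x^n-x'|\leq\rho$ and that, in any equilibrium with $N$ large and $c^0$
small, the following hold: $\tilde c\in\Of_+$ is within $\rho$ of $c$; the
typical $s$ are within $\rho$ of the corresponding rows of $c$; and the large
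trader's bundle is within $\rho$ of $x$ or of $x'$.

Suppose that equilibria exist along a sequence with $N\rightarrow\infty$ and
$c^0\rightarrow0$. Pass to a subsequence in which the large trader's bundle
converges, to $\xi$ say, and is always within $\rho$ of the same one of
$x,x'$. If that one is $x$, then $\tilde c\rightarrow c^n$ by Step 3. So $\xi$
maximizes $U^n$ on $X(\omega,c^n)$, and (b) gives
$\xi_d\geq x_d'-\rho>x_d+\rho$, which is absurd. If it is $x'$, then
$\tilde c\rightarrow c$, and (a) gives $\xi=x$, again absurd. Hence there is
no equilibrium when $N$ is large and $c^0$ is small. This proves Theorem
\ref{th:play}.

\section{Proof of Theorem \ref{th:graphs}}

\subsection{The Attainable Prices}

Fix $\omega$ and $c\in\Of_+$ again. For a cut $(R,C,S)$ define the linear form
\begin{equation}
H_S(p)=\sum_{i\in C}\beta_ip_i-\sum_{i\in S}\alpha_ip_i,\qquad
\beta_i=\omega_i+c(i,S),\quad\alpha_i=c(i,V\setminus S).\label{eq:H}
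\end{equation}
From (\ref{eq:z}) we get, for all $p\gg0$,
\begin{equation}
H_S(p)=\sum_{i\in C}p_i\omega_i-\sum_{j\in S}p_jz_j(p),\qquad p\cdot z(p)=0.
\label{eq:H2}
\end{equation}
If $p=p(a+c)$, the balance of value into and out of $S$ gives
\begin{equation}
H_S(p)=\sum_{i\in C}p_i\big(\omega_i-a(i,S)\big)
+\sum_{i\in S}p_i\,a(i,V\setminus S).\label{eq:slack}
\end{equation}
Call $S$ \emph{tight} at $p$ if $H_S(p)=0$. For a feasible $a$ this means that
$a$ vanishes on the edges leaving $S$, and that the whole endowment of each
$i\in C$ is offered on edges into $S$.

\begin{lemma}\label{lem:hall}
For $p\gg0$ the following are equivalent: $p\in P$; $H_S(p)\geq0$ for all
cuts; $H_S(p)\geq0$ for all prime cuts. In particular $P_1$ is convex.
\end{lemma}

\begin{proof}
If $p\in P$, the inequalities follow from (\ref{eq:slack}). Conversely,
suppose they hold for all cuts. Consider the transportation problem with
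supply $p_i\omega_i$ at $i$ and demand $p_j(\omega_j+z_j(p))$ at $j$, in which
$i$ may ship to $j$ if $i=j$ or $ij\in G$. The demand at $j$ is
$H_{V\setminus\{j\}}(p)\geq0$, and total demand equals total supply. By Gale's
theorem \cite{Gale}, such a problem is solvable if the demand of each set is
at most the supply of the sources that may ship to it. By (\ref{eq:H2}) this
is the condition $H_S(p)\geq0$. For $i\neq j$, let $p_ia_{ij}$ be the amount
shipped from $i$ to $j$. Then $\bar a\leq\omega$ and $a+c$ satisfies
(\ref{eq:price}), so $p\in P$.

Now let $S$ be a cut that is not prime. If $E_S$ splits $S\cup C$ into several
components $K_r$, put $S_r=K_r\cap S$. Otherwise $E_R$ splits $R\cup C$ into
several components $K_r$, and we put $S_r=V\setminus K_r$. In either case
$S_r$ is a cut with boundary $K_r\cap C$, and $H_S=\sum_rH_{S_r}$ by
(\ref{eq:H2}). Induction on $|C|$ shows that the prime cuts suffice.
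\end{proof}

For a narrow cut with $C=\{g\}$, the inequality reads
$\sum_{i\in S}\alpha_ip_i/p_g\leq\beta_g$, and it is preserved by geometric
means. So if all prime cuts are narrow, convexity follows at once from
(\ref{eq:gm}). The remaining cases call for a second-order analysis.

\subsection{A Local Criterion}

For $\ell\gg0$ put $f(p)=\ell\cdot z(p)$. Call $p\in P$ \emph{stationary} if
$\nabla f(p)\cdot(p'-p)\leq0$ for all $p'\in P$.

\begin{lemma}\label{lem:local}
The set $X^-$ has the following properties.
\begin{enumerate}
\item If it is convex then, for every $\ell\gg0$, every stationary point
maximizes $f$ on $P$.
\item It is convex if, for every $\ell\gg0$, every stationary point in $P_1$
is a strict local maximum of $f$ on $P_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be stationary and $p'\in P$. By convexity there is
$p^\epsilon\in P$ with $z(p^\epsilon)\geq z(p)+\epsilon(z(p')-z(p))$. By Lemma
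\ref{lem:rigid} we may take $p^\epsilon=p+O(\epsilon)$. Then
$\epsilon(f(p')-f(p))\leq f(p^\epsilon)-f(p)\leq O(\epsilon^2)$, so
$f(p')\leq f(p)$.

(2) By Lemma \ref{lem:abb} it suffices to rule out two distinct maximizers
$p,p'$ of $f$ on $P_1$. Let $\Phi(y)$ be the point of $P_1$ nearest to
$y+\epsilon\nabla f(y)$. For small $\epsilon>0$, the continuous map
$\Phi:P_1\rightarrow P_1$ fixes the stationary points and strictly increases
$f$ at all other points. Among the compact connected subsets of $P_1$ that
contain $p$ and $p'$, choose $K$ to maximize $\min_Kf$. This is possible by
compactness in the Hausdorff metric. Since $K$ has no isolated point, no
minimizer of $f$ on $K$ is a strict local maximum, and so none is stationary.
Then $\Phi(K)$ is a competitor with a larger minimum, a contradiction.
\end{proof}

At $p=\one$, put $w_{ij}=\ell_jc_{ij}$. Then
\begin{equation}
f(\one+q)=f(\one)-L(q)-Q(q)+O(|q|^3),\label{eq:taylor}
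\end{equation}
where
\[
L(q)=\sum_{ij}w_{ij}(q_i-q_j),\qquad Q(q)=\sum_{ij}w_{ij}\,q_j(q_j-q_i).
\]

\subsection{Necessity}

A \emph{circulation} is a real function on the edges whose inflow and outflow
agree at every vertex. Positive circulations exist because $G$ is connected,
and they are the $b\in\Of_+$ with $p(b)=\one$. Each defines a Markov chain
with transition probabilities $b_{ij}/\bar b_i$.

\begin{proposition}\label{prop:forms}
Let $M_G$ be convex, $(R,C,S)$ a prime cut, and $b$ a positive circulation.
Let $q\in\R^m$ satisfy
\begin{equation}
\sum_{ij\in E_S}b_{ij}(q_i-q_j)=0.\label{eq:tangent}
\end{equation}
Then
\begin{equation}
\sum_{ij\in E_S}b_{ij}\,q_j(q_j-q_i)\geq0.\label{eq:N1}
\end{equation}
Further, fix $v\in C$ and, for $j\notin S$, let $h_j$ be the probability that
the chain started at $j$ first meets $C$ at $v$ (so $h=\one_v$ on $C$). If $q$
also vanishes on $S$, then
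\begin{equation}
\sum_{j\notin S}h_jq_j\sum_ib_{ij}(q_j-q_i)\geq0.\label{eq:N2}
\end{equation}
\end{proposition}

\begin{proof}
We construct $\omega,c,\ell$ for which $\one$ is stationary and $S$ is the
only tight cut. Let $\delta>0$ be small. Put $c=(1-\delta)b$ on $E_R$, and
$c=b$ on the edges outside $E_R\cup E_S$. Define $h^\delta$ on $R\cup C$ by
$h^\delta=\one_v+\delta$ on $C$ and
\[
\sum\nolimits_jc_{ij}h_j^\delta=h_i^\delta\sum\nolimits_kc_{ki}
\quad\text{for }i\in R.
\]
These equations involve no edge of $E_S$. With $b$ in place of $c$ they form
the Dirichlet problem of the chain on $R$, whose transition matrix on $R$ has
spectral radius less than $1$. This persists for small $\delta$. Since every
vertex of $R$ reaches $C$, it follows that $h^\delta$ is well defined and
positive, and $h^\delta\rightarrow h$ as $\delta\rightarrow0$.

Put $\gamma_{ij}=h_j^\delta c_{ij}$ outside $E_S$. This is balanced at each
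vertex of $R$. Because $E_S$ connects $S\cup C$, we can assign real values on
$E_S$ so as to make $\gamma$ a circulation. Fix a small $\epsilon>0$ and set
\[
c=\tfrac12(b+\epsilon\gamma)\text{ on }E_S,\qquad\ell=2\text{ on }S,\qquad
\ell=\epsilon h^\delta\text{ off }S.
\]
Then $c\in\Of_+$ and $\ell\gg0$, and $a=b-c$ is an offer whose support is
exactly $E_R\cup E_S$. Let $\omega_i=\bar a_i$ for $i\in C$, and
$\omega_i=\bar a_i+1$ otherwise. Thus $a$ attains the prices $\one$, and $S$
is tight there. We have $w=b+\epsilon\gamma$ on $E_S$ and $w=\epsilon\gamma$
elsewhere. Since $\gamma$ and $b$ are circulations,
\[
L(q)=\sum_{ij\in E_S}b_{ij}(q_i-q_j)
=\sum_{i\in C}b(i,S)q_i-\sum_{i\in S}b(i,V\setminus S)q_i=H_S(q)
\]
for all $q$. Hence $\one$ is stationary.

Let $S'$ be any tight cut. By (\ref{eq:slack}), $\partial S'\subset C$, and an
edge $ij\in E_R\cup E_S$ has $j\in S'$ exactly when $i\in S'\cup\partial S'$.
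So membership in $S'\cup\partial S'$ is constant along $E_S$, and membership
in $S'$ is constant along $E_R$. As $S$ is prime and $\partial S'$ is a
nonempty subset of $C$, the set $S'\cup\partial S'$ contains $S\cup C$, while
$S'$ misses $R\cup C$. Therefore $S'=S$.

If $q$ satisfies (\ref{eq:tangent}), Lemma \ref{lem:hall} now shows that
$\one+rq\in P$ for all small $r$. Lemma \ref{lem:local}(1) and
(\ref{eq:taylor}) give $Q(q)\geq0$. Letting $\epsilon\rightarrow0$ yields
(\ref{eq:N1}). If $q$ vanishes on $S$, then
$Q(q)=\epsilon\sum_{j\notin S}h_j^\delta q_j\sum_ic_{ij}(q_j-q_i)$. Dividing
by $\epsilon$ and letting $\delta\rightarrow0$ yields (\ref{eq:N2}).
\end{proof}

Now let $M_G$ be convex, and let $(R,C,S)$ be prime with $|C|\geq2$. We show
that it is a funnel.

\medskip\noindent\emph{Proof of (F1).}
If (F1) fails, there are edges $ut$ and $vt'$ from $C$ to $S$ with $u\neq v$
and $t\neq t'$. Choose a positive circulation with
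$b_{ut}b_{vt'}\neq b_{ut'}b_{vt}$. (If equality holds, then all four edges are
present, and we may move a little weight from $ut',vt$ to $ut,vt'$.) Then some
$k\in S$ has $b_{uk}/b(u,S)\neq b_{vk}/b(v,S)$. Take
\[
q=\one_k+\frac{r}{b(u,S)}\one_u+\frac{r'}{b(v,S)}\one_v.
\]
Condition (\ref{eq:tangent}) only prescribes $r+r'$. The left side of
(\ref{eq:N1}) is
\[
\bar b_k-r\,b_{uk}/b(u,S)-r'\,b_{vk}/b(v,S),
\]
which can be made negative with $r+r'$ fixed. This is a contradiction.

\medskip\noindent\emph{Proof of (F2).}
Let $t$ be the common head given by (F1), and suppose that (F2) fails. Then
there is a path $\Pi$ from some $u\in C$ to another $v\in C$, with all its
intermediate vertices in $R$, such that either $\Pi$ has an intermediate
vertex or $|C|\geq3$. Let $k$ be the successor of $u$ on $\Pi$. If $k\neq v$,
put $v'=v$. If $k=v$, let $v'$ be a third vertex of $C$.

Consider two closed walks. The first goes from $t$ to $u$ by a path, follows
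$\Pi$, and ends with $vt$. The second goes from $t$ to $v'$ by a path and ends
with $v't$. Let $b^0$ count how often they use each edge. This circulation is
positive on $\Pi$ and on $v't$, and $b_{ut}^0=0$. Let positive circulations
$b$ tend to $b^0$. The probability $h_k$ stays bounded away from $0$, since
the chain may follow $\Pi$. For a fixed number $r$ put
\[
q=r\one_u+\one_k+\sigma\one_{v'},\qquad
\sigma=-(rb_{ut}+b_{kt})/b_{v't}.
\]
Then $q$ vanishes on $S$ and satisfies (\ref{eq:tangent}), and $\sigma$ tends
to $\sigma_0=-b_{kt}^0/b_{v't}^0$, which does not depend on $r$.

In (\ref{eq:N2}) the term $j=u$ vanishes, as $h_u=0$. The term $j=v'$ tends to
$0$: either $k=v$ and $h_{v'}=0$, or $k\in R$ and $\sigma_0=0$. The only other
term is $h_k(\bar b_k-rb_{uk}-\sigma b_{v'k})$. Since $b_{uk}^0>0$, the factor
in parentheses has a negative limit when $r$ is large. This contradicts
(\ref{eq:N2}), and necessity is proved.

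\subsection{Rivals and Funnels}

Let $(R,C,S)$ be a cut. For $i\notin S$, let $C(i)$ be the set of vertices at
which a path from $i$ can first meet $C$; thus $C(u)=\{u\}$ for $u\in C$.
These sets are nonempty, and $C(j)\subset C(i)$ for $ij\in E_R$. For $u\in C$
put
\[
B_u=\{i\notin S:C(i)=\{u\}\}.
\]

\begin{lemma}\label{lem:fork}
In a prime cut with $|C|\geq2$, every $u\in C$ belongs to some $C(s)$ with
$|C(s)|\geq2$.
\end{lemma}

\begin{proof}
Otherwise no edge of $E_R$ enters or leaves $B_u$, which is a nonempty proper
subset of $R\cup C$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $u,v$ be rivals, with $W,s,t$ as in the definition. Let $R_1$ be the set
of vertices reachable from $s$ within $W$, and $S_1$ the set of vertices that
reach $t$ within $W$. Then some prime cut has $R_1\subset R$, $S_1\subset S$
and $u,v\in C$.
\end{lemma}

\begin{proof}
The sets $R_1$ and $S_1$ are disjoint, and no edge leads from $R_1$ to $S_1$.
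Among the partitions $(R,C,S)$ of $V$ with $R_1\subset R$, $S_1\subset S$ and
no edge from $R$ to $S$, choose one with $|C|$ least. Each of $u,v$ has an
edge from $R_1$ and an edge to $S_1$, so both lie in $C$. Also $C=\partial S$,
since a vertex of $C$ with no edge into $S$ could be moved to $R$.

The set $S_1$ lies in one component of $(S\cup C,E_S)$. Any other component
would meet $C$, because some edge of $G$ enters its part in $S$, and it could
be moved to $R$. Likewise $R_1$ lies in one component of $(R\cup C,E_R)$, and
any other would meet $C$ and could be moved to $S$. Either move reduces $|C|$,
so the cut is prime.
\end{proof}

\begin{lemma}\label{lem:funnel}
Suppose that every prime cut is narrow or a funnel. Let $(R,C,S)$ be a funnel
with tip $t$, and let $u\in C$.
\begin{enumerate}
\item An edge that leaves $B_u$ starts at $u$. It ends at $t$ or, if $|C|=2$,
possibly at the other vertex of $C$.
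\item There is an edge $su$ with $s\in R$ such that every path from $u$ to $s$
passes through $t$.
\item If an edge joins two vertices of $C$, then every funnel with tip $t$
whose boundary meets $C$ has boundary $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge from $B_u\cap R$ stays in $B_u$. If $uj$ is an edge with $j\in R$,
then $C(j)=\{u\}$ by (F2). The other edges from $u$ are governed by (F1) and
(F2).

(2) By Lemma \ref{lem:fork} there are $v\in C\setminus\{u\}$ and two paths,
from a common vertex $s$ to $u$ and to $v$, that lie in $R$ except for their
last vertices. Choose $s$ and the paths so that the set $R_0$ of their
vertices in $R$ is as small as possible. Then the paths share only $s$.

We claim that $R_0=\{s\}$. If not, one of the paths, say the one to $u$, ends
with an edge $ku$ where $k\neq s$. By minimality no edge leads from
$R_0\setminus\{k\}$ to $u$. So $k$ and $v$ are rivals, with
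$W=(R_0\setminus\{k\})\cup\{u,t\}$. Lemma \ref{lem:extend} gives a prime cut
$S'$ with $k,v\in\partial S'$ and $u,t\in S'$, and the edges $ku,vt$ violate
(F1). The case of the path to $v$ is symmetric.

Thus $su$ and $sv$ are edges. Suppose that a path from $u$ to $s$ avoids $t$.
Take its part from its last vertex in $C$ onwards, and add one of $su,sv$ so
as to end at a different vertex of $C$. This contradicts (F2).

(3) Let $(R',C',S')$ be such a funnel. Every edge entering $S\cap S'$ has head
$t$, and the cut of $S\cap S'$ is $(R\cup R',C\cup C',S\cap S')$. It is prime:
every vertex of $S\cap S'$ is reached from $t$ within $S\cap S'$, and the
connected sets $R\cup C$ and $R'\cup C'$ meet. So it is a funnel, and (F2)
gives $|C\cup C'|=2$.
\end{proof}

\subsection{Sufficiency}

Suppose that every prime cut is narrow or a funnel. Convexity of $X^-$ is
preserved under Hausdorff limits of $X$, so we may assume $\omega\gg0$. We
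verify the criterion of Lemma \ref{lem:local}(2). Take a stationary point,
make it $\one$ by a change of units, and let $a$ be a feasible offer that
attains it. By Lemma \ref{lem:hall} and Farkas' lemma,
\begin{equation}
L=\sum_{S\in\T}\mu_SH_S,\qquad\mu_S>0,\label{eq:kkt}
\end{equation}
for a possibly empty family $\T$ of tight prime cuts. The \emph{gate} of a cut
in $\T$ is its boundary vertex if it is narrow, and its tip if it is a funnel.
Every edge that enters a cut has the gate as one of its ends.

Let $F$ be the union of the boundaries of the funnels in $\T$. By tightness,
the whole endowment of any $u\in F$ is offered on a single edge, from $u$ to
$t(u)$ say. So $t(u)$ is the tip of every funnel in $\T$ whose boundary
contains $u$. Since $a$ vanishes on edges that leave a tight cut,
\begin{equation}
u\in F\cap S\text{ and }S\in\T\quad\Longrightarrow\quad t(u)\in S.
\label{eq:back}
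\end{equation}
Call $u$ and $v$ \emph{partners} if $\{u,v\}$ is the boundary of a funnel in
$\T$ and an edge joins them, in either direction. By Lemma
\ref{lem:funnel}(3), every funnel in $\T$ whose boundary contains one of them
then has boundary $\{u,v\}$.

For $u\in F$, let $D_u$ be the set of vertices that can be reached from $u$ by
steps of two kinds:
\begin{itemize}
\item \emph{forward} steps, along any edge of $G$ other than those from $u$ to
$t(u)$ and from $u$ to its partner;
\item \emph{backward} steps, from $t(u')$ to $u'$ for any $u'\in F$.
\end{itemize}
By (\ref{eq:back}), a backward step never enters a cut of $\T$ from outside.

\begin{lemma}\label{lem:D}
Let $u\in F$.
\begin{enumerate}
\item $t(u)\notin D_u$, and every vertex of $D_u$ has a path to $u$ within
$D_u$.
\item Let $S'\in\T$ have gate $g$, and let $ij$ be an edge leaving $S'$. If
$i\in D_u$ and $g\notin D_u$, then $S'$ is narrow, $i=u$, and $g$ is the
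partner of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a funnel $(R,C,S)\in\T$ with $u\in C$, and put $t=t(u)$. It suffices
to show $D_u\subset B_u$. Forward steps preserve $B_u$ by Lemma
\ref{lem:funnel}(1). Consider a backward step from $t'=t(u')\in B_u$ to $u'$.
We have $u'\notin S$ by (\ref{eq:back}), and $u'\notin C$ because $t'\neq t$.
So $u'\in R$.

Suppose that $u'\notin B_u$. Then a path through $R$ leads from $u'$ to some
$v\in C\setminus\{u\}$. This path avoids $B_u$, and hence avoids $t'$. So the
set $Y$ of vertices that can be reached from $u'$ in $G$ while avoiding $t'$
contains $v$ and $t$. Edges that leave $B_u$ end at $t$ or $v$, and edges that
leave $Y$ end at $t'\in B_u$. Therefore $B_u\cup Y=V$. Lemma
\ref{lem:funnel}(2), applied to $u'$, gives an edge $s'u'$ with $s'\notin Y$.
Then $s'\in B_u$, so this edge leaves $B_u$ and ends in $R$, contrary to Lemma
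\ref{lem:funnel}(1).

(2) Suppose that $j\in D_u$. By (1) we can go from $j$ to $u$ and then to $i$
by steps within $D_u$. Some step enters $S'$, and it must be an edge of $G$.
One of its ends is $g$, so $g\in D_u$, a contradiction.

Hence $ij$ leaves $D_u$, and so $i=u$. By (\ref{eq:back}) we have
$t(u)\in S'$, so $j$ is the partner of $u$. The edge from $j$ to $t(j)=t(u)$
shows that $j\in\partial S'$. If $S'$ were a funnel its boundary would be
$\{u,j\}$, whereas $u\in S'$. So $S'$ is narrow and $g=j$.
\end{proof}

\begin{proposition}\label{prop:positive}
If $q$ is not constant and $H_S(q)=0$ for all $S\in\T$, then $Q(q)>0$.
\end{proposition}

\begin{proof}
Write $q^2$ for the componentwise square, so that
\begin{equation}
2Q(q)=\sum_{ij}w_{ij}(q_i-q_j)^2-L(q^2).\label{eq:2Q}
\end{equation}
We shall find $\eta\in\R^m$ such that
\begin{equation}
\eta_i-\eta_j\leq(q_i-q_j)^2\text{ for all }ij\in G,\qquad
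H_S(\eta)\geq H_S(q^2)\text{ for all }S\in\T.\label{eq:eta}
\end{equation}
Then (\ref{eq:kkt}) gives $L(\eta)\geq L(q^2)$, and (\ref{eq:2Q}) gives
\[
2Q(q)\geq\sum_{ij}w_{ij}\big[(q_i-q_j)^2-(\eta_i-\eta_j)\big].
\]
All the brackets are nonnegative. Their sum is positive along any cycle on
which $q$ is not constant, so $Q(q)>0$.

For $u\in F$ let $\kappa_u=q_{t(u)}$ if $u$ has no partner. If $u$ has a
partner $v$, let $\kappa_u$ be the median of $q_u,q_v,q_{t(u)}$. Then
$\kappa_u$ is constant on the boundary of each funnel in $\T$. The number
$d_u=(q_u-\kappa_u)^2$ is at most $(q_u-q_j)^2$ whenever $j$ is $t(u)$ or the
partner of $u$. Define
\[
\eta=\sum_{u\in F}d_u\one_{D_u}.
\]
An edge can leave $D_u$ only by going from $u$ to $t(u)$ or to the partner of
$u$. This gives the first half of (\ref{eq:eta}).

For distinct $u,u'\in F$, the set $D_{u'}$ contains both or neither of $u$ and
$t(u)$. Together with Lemma \ref{lem:D}(1), this gives
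$\eta_u-\eta_{t(u)}=d_u$. Now let $S\in\T$ have gate $g$. Since
$H_S(\one)=H_S(q)=0$, we have
\[
H_S(\eta)=H_S(\eta-\eta_g\one),\qquad
H_S(q^2)=H_S\big((q-\kappa\one)^2\big)\quad\text{for every }\kappa\in\R.
\]
In (\ref{eq:H}), $\alpha_i>0$ only if $i$ is the tail of an edge leaving $S$.
If $S$ is narrow, Lemma \ref{lem:D}(2) gives $\eta_i-\eta_g\leq(q_i-q_g)^2$
for every such $i$. Hence
\[
H_S(\eta)\geq-\sum_{i\in S}\alpha_i(q_i-q_g)^2=H_S(q^2).
\]
If $S$ is a funnel, the same lemma gives $\eta_i\leq\eta_g$ for every such
$i$. With $\kappa$ the common value of $\kappa_u$ on $C$, we get
\[
H_S(\eta)\geq\sum_{u\in C}\beta_u(q_u-\kappa)^2
\geq H_S\big((q-\kappa\one)^2\big)=H_S(q^2).
\]
This establishes (\ref{eq:eta}).
\end{proof}

Suppose that the ray of $\one$ is not a strict local maximum. Then there are
nonzero $q^n\rightarrow0$ with $\sum_iq_i^n=0$, $\one+q^n\in P$ and
$f(\one+q^n)\geq f(\one)$. We may assume $q^n/|q^n|\rightarrow q$, and $q$ is
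not constant. We have $H_S(q^n)\geq0$ for $S\in\T$, so $L(q^n)\geq0$. On the
other hand $L(q^n)+Q(q^n)\leq O(|q^n|^3)$ by (\ref{eq:taylor}). It follows
that $L(q)=0$, whence $H_S(q)=0$ for all $S\in\T$, and also that $Q(q)\leq0$.
This contradicts Proposition \ref{prop:positive} and completes the proof of
Theorem \ref{th:graphs}.

\medskip
\begin{proof}[Proof of Corollary \ref{cor:abstract}]
Let $G$ be the embedded graph of $M$. We use the following facts from
\cite[Sections 6 and 7]{DSS}. The graph $G$ is connected. At each state there
are positive prices under which every trader's offer and return have equal
value. The return is linear in the offer, and an offer of $i$ can return a
commodity $j\neq i$ only if $ij\in G$.

Choose, for each edge $ij$, one message that converts $i$ into $j$ alone. At a
given state and its prices, every offer in $M$ has the same net trade as an
offer on $G$ that uses no more of any commodity. An offer on the chosen
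messages corresponds to itself. Since commodities are conserved, the prices
solve (\ref{eq:price}) for the aggregate of the corresponding offers.

Let the others offer $c\in\Of_+$ on the chosen messages and $\epsilon$ on each
of the rest. At any state their offer corresponds to $c+O(\epsilon)$. So the
trader's opportunity set in $M$ tends to $X(\omega,c)$ in Hausdorff distance
as $\epsilon\rightarrow0$. Hence $M_G$ is convex, and Theorem \ref{th:graphs}
applies.
\end{proof}

\section{Proofs of Theorems \ref{th:rivals}, \ref{th:money} and
\ref{th:symmetry}}

Every walk between two distinct vertices contains a route between them as a
subsequence, and an initial segment of a route is a route. Also, a route is
the only path between its ends that stays within its vertex set.

\medskip
\begin{proof}[Proof of Theorem \ref{th:rivals}]
Lemma \ref{lem:extend} shows that (3) implies (1).

To see that (1) implies (2), let $A$ and $A'$ be the vertex sets of two
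distinct routes from $s$ to $t$. Then $A\cap A'$ contains no path from $s$ to
$t$. Let $W$ be a maximal set with this property such that
$A\cap A'\subset W\subset A\cup A'$. It omits some $u\in A\setminus A'$ and
some $v\in A'\setminus A$, and these are rivals.

Now assume (2), and suppose that $(R,C,S)$ is prime with $|C|\geq2$. By Lemma
\ref{lem:fork} there is $s\in R$ with $|C(s)|\geq2$. For $i\in S\cup C$, let
$\varphi(i)$ be the first vertex of $C$ on the route from $s$ to $i$. Then
$\varphi(u)=u$ for $u\in C(s)$, so $\varphi$ is not constant. Let $ij\in E_S$,
and let $k$ precede $j$ on the route to $j$, so that $k\in S\cup C$. By
uniqueness, the route to $j$ is a subsequence of the route to $i$ followed by
$j$. So $k$ lies on the route to $i$, and the route to $k$ is an initial
segment of both routes. Thus $\varphi(i)=\varphi(k)=\varphi(j)$. As $E_S$
connects $S\cup C$, the map $\varphi$ is constant, a contradiction. This
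proves (3), which implies playability by Theorem \ref{th:graphs}.

Let $G$ be bilateral. In a prime cut with $|C|\geq2$, Lemma \ref{lem:fork}
gives paths through $R$ from some $s\in R$ to two vertices of $C$. Reversing
one of them, we find a path between these two vertices whose interior is a
nonempty subset of $R$. So there are no funnels, and playability is equivalent
to (3).

Finally, two nonadjacent vertices of a $2$-connected subgraph are joined by
two internally disjoint paths, and hence by two routes. Conversely, in a block
graph every path from $i$ to $j$ visits the vertices that separate $i$ from
$j$, in the same order. Together with $i$ and $j$, these vertices themselves
form a path, which is therefore the only route.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:money}]
A block graph without a separating vertex is complete, and one with two
separating vertices has diameter at least $3$. So a block graph of diameter
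$2$ has exactly one, and it belongs to every block. These are precisely the
graphs described, with the separating vertex as the money, and Theorem
\ref{th:rivals} applies. A market inside a group can be closed without
changing $\tau$. If there is no such market then $G$ is the star, and closing
any market disconnects it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:symmetry}]
Let $G$ be playable and not complete. If it has a funnel, the tip is
indispensable by Lemma \ref{lem:funnel}(2). Otherwise routes are unique. Then,
for distinct $i,j$ with $ij\notin G$, any intermediate vertex of the route
from $i$ to $j$ is indispensable.

Suppose in addition that the automorphism group $\Gamma$ is transitive. Since
some vertex is indispensable, the other vertices split into two nonempty sets
with no edge from the first to the second. From here on we use only this fact
and transitivity, so we may reverse all edges if necessary and assume that
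there is a narrow cut $S$ with $|S|<m/2$. Choose one of least size, with
$\partial S=\{g\}$. If an image $S'$ of $S$ under $\Gamma$ meets $S$, then
\[
|\partial(S\cap S')|+|\partial(S\cup S')|\leq|\partial S|+|\partial S'|=2.
\]
Both terms on the left are positive. So $S\cap S'$ is narrow, and $S'=S$.

Fix $i\in S$. There are $|S||\Gamma|/m$ automorphisms that send $i$ into $S$.
All of them preserve $S$, and so they fix $g$. But only $|\Gamma|/m$
automorphisms fix $g$. Hence $|S|=1$, every vertex has just one incoming edge,
and $G$ is a directed cycle. Conversely, the cycle and the complete graph have
unique routes, so they are playable.
\end{proof}

\begin{remark}\label{rem:net}
Suppose that a clearing house nets offers against returns, so that a trader
may make any offer which leaves his final bundle nonnegative. Since $G$ is
connected, he can then attain every $p\gg0$ with $\omega+z(p)\geq0$, and
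(\ref{eq:gm}) gives convexity for every graph. It is therefore payment on the
spot that makes rival monies incompatible with convexity.
\end{remark}

\end{document}
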